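\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\imag}{\operatorname{Im}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ocal}{\mathcal{O}}

\begin{document}

\title[Quasimodes of the Zakharov-Shabat System]{A Sharp Criterion for Quasimodes\\ of the Zakharov-Shabat System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the semiclassical Zakharov-Shabat operator to have $\Ocal(h^\infty)$ quasimodes at a non-real point $\lambda$. It is valid whenever the turning points have finite order, hence for all $\lambda$ outside a set of Hausdorff dimension zero, and an example shows that it can fail at a flat turning point. At the points of finite type without quasimodes we find the leading term of the resolvent norm, including its constant.
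\end{abstract}

\maketitle

\section{Introduction}

Zakharov and Shabat \cite{ZS} solved the focusing nonlinear Schr\"odinger equation by inverse scattering. For the initial datum $Ae^{iS/h}$, their spectral problem becomes, once the fast phase is removed, the eigenvalue problem for
\[
P=\begin{pmatrix}-hD_x-\frac12S'(x)&-iA(x)\\-iA(x)&hD_x-\frac12S'(x)\end{pmatrix},\qquad D_x=\tfrac1i\partial_x,
\]
on $L^2(\Rbb;\Cbb^2)$. We assume throughout that $A,S\in C^\infty(\Rbb;\Rbb)$, that $A>0$, and that $A\to0$ at infinity. We say that $P$ \emph{has quasimodes at} $\lambda$ if, for every $N$ and all sufficiently small $h$, there is $u\in C_0^\infty$ with
\[
\|u\|=1,\qquad \|(P-\lambda)u\|\le C_Nh^N.
\]
Then a perturbation of size $\Ocal(h^\infty)$ makes $\lambda$ an eigenvalue. The real axis is essential spectrum, so only non-real $\lambda$ are of interest. For these we write
\[
\eta=|\imag\lambda|,\qquad b(x)=\tfrac12S'(x)+\real\lambda,\qquad q(x)=\eta-A(x)-ib(x).
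\]
A \emph{well} is a connected component of $\{A>\eta\}$. A \emph{turning point} is a zero of $q$, and its \emph{order} is the order of that zero. The symbol of $P-\lambda$ is non-invertible for some $\xi$ exactly when $x$ belongs to
\[
Z=\{x;\ b(x)=0,\ A(x)\ge\eta\}.
\]

VanValkenburgh \cite{V} proved that there are quasimodes at $\lambda$ if $b$ has a zero of odd order in a well. He left open the case of a zero of even order, where he expected a subelliptic estimate, and the behavior at the boundary of the pseudospectrum. We address both questions. Our main result is the following criterion.

\begin{theorem}\label{T:criterion}
Let $\lambda\notin\Rbb$, and suppose that every turning point has finite order. Then $P$ has quasimodes at $\lambda$ if and only if $b$ takes both signs in some well. More precisely:
\begin{enumerate}
\item[(a)] If $b$ takes both signs in some well, there are quasimodes at $\lambda$. This needs no assumption on the turning points.
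\item[(b)] Otherwise there is a set $E\subset(0,\infty)$ of density one such that
\[
\|(P-\lambda)^{-1}\|\le h^{-2}\qquad\text{whenever }1/h\in E.
\]
Unless $b$ vanishes identically in some well, $E$ can be taken to be a half-line.
\end{enumerate}
\end{theorem}

Density one means that $|E\cap[0,R]|/R\to1$. The zeros of $b$ are unrestricted: they may be flat, accumulate, or fill intervals.

The hypothesis holds for every $\lambda$ if $A$ is real analytic. If $S$ is also analytic, the theorem says that the condition of \cite{V} is necessary as well as sufficient. For smooth data, the excluded $\lambda$ are the values of the curves $-\frac12S'\pm iA$ at their flat points. These form a set of Hausdorff dimension zero, because a bounded set of flat points is covered by $\Ocal(1/\delta)$ intervals whose images have diameter $\Ocal(\delta^N)$, for every $N$.

When the zeros of $b$ have finite order we can say exactly how large the resolvent is. For even $j\ge2$ let $\mathcal V_j$ be the norm of $(\partial_t+t^j)^{-1}$ on $L^2(\Rbb)$, that is, of the Hilbert-Schmidt operator with kernel $\mathbf 1_{t>t'}\exp(-\int_{t'}^tu^j\,du)$.

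\begin{theorem}\label{T:asymp}
Let $\lambda\notin\Rbb$ and $Z\ne\emptyset$. Suppose that $b$ vanishes to finite order $k=k(x_0)$ at each $x_0\in Z$, with $k$ even whenever $A(x_0)>\eta$. Then $Z$ is finite and, as $h\to0$,
\[
\|(P-\lambda)^{-1}\|=(1+o(1))\max_{x_0\in Z}R_{x_0}(h).
\]
Here, with $\beta=|b^{(k)}(x_0)|/k!$, the function $R_{x_0}$ is as follows.
\begin{enumerate}
\item[(i)] If $A(x_0)>\eta$ and $\xi_0=(A(x_0)^2-\eta^2)^{1/2}$, then
\[
R_{x_0}=\mathcal V_k\,A(x_0)\,(\eta\beta)^{-\frac1{k+1}}(\xi_0h)^{-\frac k{k+1}}.
\]
\item[(ii)] If $A(x_0)=\eta$, $A'(x_0)\ne0$ and $k\ge2$, then
\[
R_{x_0}=\mathcal V_{2k}\,\beta^{-\frac1{2k+1}}\Big(\frac{2\eta}{|A'(x_0)|}\Big)^{\frac k{2k+1}}h^{-\frac{2k}{2k+1}}.
\]
\item[(iii)] If $A(x_0)=\eta$, $A'(x_0)=0$, $A''(x_0)>0$ and $k\ge3$, then
\[
R_{x_0}=\big(3-(-1)^k\big)\frac{k-2}{\pi k}\Big(\frac{\eta}{A''(x_0)}\Big)^{1/2}\,\frac{\log(1/h)}h.
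\]
\item[(iv)] At any other turning point, of order $n$,
\[
R_{x_0}=\mathcal N_n(\alpha_+,\alpha_-)\,(2\eta)^{\frac n{n+2}}\Big|\frac{q^{(n)}(x_0)}{n!}\Big|^{-\frac2{n+2}}h^{-\frac{2n}{n+2}},
\]
where $\alpha_\pm=\frac12\lim_{x\to x_0\pm}\arg q(x)\in[-\frac\pi2,\frac\pi2]$. The number $\mathcal N_n\in(0,\infty)$ is the norm of the explicit Green's operator \eqref{E:modelG} of $-\partial_t^2+e^{2i\alpha_\pm}|t|^n$, $\pm t>0$.
\end{enumerate}
\end{theorem}

Case (i) gives the subelliptic estimate expected in \cite{V}, and cases (ii)--(iv) cover the turning-point curve. In (iii) a change of sign of $b$ creates no quasimode, but contributes an extra factor of exactly $2$. Case (iv) shows that the exponent $2$ in Theorem \ref{T:criterion} cannot be lowered. For analytic $A$ and $S$ with $S'$ non-constant, every non-real $\lambda$ with $Z\ne\emptyset$ falls under Theorem \ref{T:criterion}(a) or Theorem \ref{T:asymp}. If $Z=\emptyset$ the resolvent is bounded, as shown in \cite{V}.

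The hypothesis on the turning points in Theorem \ref{T:criterion} cannot be dropped.

\begin{theorem}\label{T:flat}
There are $A\in\mathcal S(\Rbb;\Rbb)$, $A>0$, and $S$ with $S'\in C_0^\infty(\Rbb;\Rbb)$ such that, for $\lambda=i$, we have $Z=\{0\}$ and $A(0)=1$, and yet $P$ has quasimodes at $\lambda$.
\end{theorem}

In this example $b$ has no zero in any well, and the symbol of $P-i$ is invertible at every point of phase space except the origin.

Part (a) of Theorem \ref{T:criterion} is the easy half. It uses the construction of Davies \cite{Da} and \cite{V}, and Pravda-Starov obtained scalar quasimodes from a change of sign, without finite type, by adapting the Moyer-H\"ormander argument (see \cite{PS}). For Dirac operators at large spectral parameter see \cite{KN}.

At boundary points of principal type, subelliptic upper bounds are due to Dencker, Sj\"ostrand and Zworski \cite{DSZ} and, for systems, to Dencker \cite{De}. The powers of $h$ in (i), in (ii), and in (iv) with $n=1$ are those their theory predicts. Exact asymptotics in terms of Airy-type operators appear in \cite{BM,AS} for scalar operators, and in \cite{ANS} for Dirac operators with unbounded imaginary potentials. Double characteristics are treated in \cite{HPS,Ma} under a sign condition on the real part of the symbol, and Arnaiz, Bony and Michel \cite{ABM} obtain the order $h^{-2n/(n+2)}$ for purely imaginary potentials. The logarithmic and power losses also occur for cutoff resolvents in selfadjoint trapping problems \cite{BBR,CW}. Exact WKB results on the eigenvalues of $P$ are reviewed in \cite{FHK}. To our knowledge the necessity in Theorem \ref{T:criterion}, the classification in Theorem \ref{T:asymp}, and Theorem \ref{T:flat} are new. They require no accretivity, and they allow $b$ to change sign at turning points of any finite order.

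The mechanism is that the connection coefficient across a turning point of order $n$ equals
\[
\tau=\cos\Big(\frac{\alpha_+-\alpha_-}{n+2}\Big)\Big/\sin\Big(\frac{\pi}{n+2}\Big),\qquad|\alpha_+-\alpha_-|\le\pi,
\]
which cannot vanish for $n\ge1$. Connection formulas at multiple turning points are classical (see Olver \cite{O77}); we prove the version we need.

Sections \ref{S:normal} and \ref{S:quasi} contain the proof of Theorem \ref{T:criterion}(a), and Sections \ref{S:connection} and \ref{S:upper} that of (b). Theorems \ref{T:asymp} and \ref{T:flat} are proved in Sections \ref{S:exact} and \ref{S:flat}. All results are for fixed $\lambda$; we claim no uniformity in $\lambda$.

\section{The Eikonal Equation}\label{S:normal}

Up to a unitary multiplication operator, $P$ is a bounded perturbation of $\diag(-hD_x,hD_x)$. So $C_0^\infty$ is a core for $P$ and $P^*$. The antiunitary map $(v_1,v_2)\mapsto(\bar v_2,-\bar v_1)$ commutes with $P$, so we may assume $\imag\lambda=\eta>0$. In the variables $(v_1\pm v_2)/\sqrt2$, the operator $i(P-\lambda)$ becomes
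\[
T=\begin{pmatrix}w&-h\partial_x\\-h\partial_x&q\end{pmatrix},\qquad w=\eta+A-ib.
\]
With $J=\diag(1,-1)$ we have $T^*v=J\,\overline{TJ\bar v}$. Hence an estimate $\|v\|\le C\|Tv\|$ on $C_0^\infty$ implies that $T$ is invertible, with $\|T^{-1}\|\le C$.

The eikonal equation is
\[
\kappa^2=wq=\eta^2-A^2-b^2-2i\eta b.
\]
Thus $wq\in(-\infty,0]$ exactly on $Z$, and every solution satisfies
\begin{equation}\label{E:reim}
\real\kappa\,\imag\kappa=-\eta b.
\end{equation}
In a well $\real(wq)<0$, so there are two smooth solutions there, one with $\imag\kappa>0$ and one with $\imag\kappa<0$.

On an interval without turning points, choose smooth $\kappa$ and $\rho$ with $\rho^2=w/\kappa$, let $\Phi$ be a primitive of $\kappa$, and put
\[
e_\pm=\begin{pmatrix}\pm\rho^{-1}\\ \rho\end{pmatrix},\qquad
\theta=\frac{\rho'}\rho=\frac14\Big(\frac{w'}w-\frac{q'}q\Big).
\]
Then $\det(e_+,e_-)=2$ and $e_\pm'=\theta e_\mp$. We call $a=(a_+,a_-)^t$ the \emph{coordinates} of $y=a_+e_++a_-e_-$. The equation $Ty=0$ is equivalent to
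\begin{equation}\label{E:coords}
ha_\pm'=\pm\kappa a_\pm-h\theta a_\mp.
\end{equation}

\section{The Quasimodes in a Well}\label{S:quasi}

Let $x'<x''$ lie in one well, with $b(x')b(x'')<0$. By \eqref{E:reim} one of the two smooth solutions has $\real\kappa(x')>0>\real\kappa(x'')$. Then $\real\Phi$ attains its maximum over $[x',x'']$ at an interior point $x_0$, and it is strictly smaller at both endpoints. Take $\Phi(x_0)=0$, so that $-C(x-x_0)^2\le\real\Phi\le0$.

Starting from $f_0=1$ and $g_0=0$, define
\[
g_{j+1}=-\frac{g_j'+\theta f_j}{2\kappa},\qquad f_{j+1}=-\int_{x_0}^x\theta g_{j+1}.
\]
By \eqref{E:coords}, $y=e^{\Phi/h}\sum_{j\le N}h^j(f_je_++g_je_-)$ satisfies $Ty=\Ocal(h^{N+1})$ on $[x',x'']$. Let $\chi\in C_0^\infty(x',x'')$ equal $1$ except near the endpoints, where $y$ is exponentially small. Then $\|T\chi y\|=\Ocal(h^{N+1})$ and $\|\chi y\|\ge ch^{1/4}$. This proves Theorem \ref{T:criterion}(a).

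\section{The Connection Formulas}\label{S:connection}

In Sections \ref{S:connection}--\ref{S:exact} we assume that the turning points have finite order and that $b$ takes both signs in no well. The turning points are then isolated in a compact set. Call them $x_1<\dots<x_l$, with orders $n_j$, and put $\ell_j=h^{2/(n_j+2)}$. Fix $I=[-L,L]$, with $L>2$ so large that $A\le\eta/2$ for $|x|\ge L-2$.

The sign assumption gives a global solution of the eikonal equation. Off $Z$ take the root with positive real part. In a well take the smooth root with $b\imag\kappa\le0$, choosing $\imag\kappa>0$ if $b\equiv0$ there. By \eqref{E:reim} these choices agree. So $\kappa$ is continuous on $\Rbb$, smooth off the turning points, and
\[
\real\kappa\ge0,\qquad\text{with equality exactly on }Z.
\]
We take $\rho=w^{1/2}\kappa^{-1/2}$ with principal roots.

If $s\le x$ are not turning points, define the matrix $M(x,s)$ by requiring that the coordinates of every solution of $Ty=0$ satisfy
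\[
a(x)=e^{(\Phi(x)-\Phi(s))/h}M(x,s)\,a(s).
\]
For all $s\le x$ put $\Lambda(x,s)=\diag(1,e^{-2(\Phi(x)-\Phi(s))/h})$, a matrix of norm $1$. Both $M$ and $\Lambda$ are multiplicative over adjacent intervals. The Wronskian of two solutions is constant, so the inverse of the propagator $e^{(\Phi(x)-\Phi(s))/h}M$ is its adjugate. Hence estimates for $M$ also control solutions from right to left.

The first lemma is the Liouville-Green approximation \cite{O74}.

\begin{lemma}\label{L:LG}
If $[s,x]\subset I$ contains no turning point and
\[
\varepsilon=h+\sum_j\big(\ell_j/\operatorname{dist}(x_j,[s,x])\big)^{(n_j+2)/2}
\]
is sufficiently small, then $M(x,s)=\Lambda(x,s)+\Ocal(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $g=h\theta/(2\kappa)$. Near $x_j$ we have $\theta=\Ocal(|x-x_j|^{-1})$ and
\[
|g|+|x-x_j|\,|g'|\le Ch|x-x_j|^{-1-n_j/2}.
\]
So $\sup|g|+\int(|g'|+|\theta g|)=\Ocal(\varepsilon)$ on $[s,x]$. The substitution $a=\left(\begin{smallmatrix}1&g\\-g&1\end{smallmatrix}\right)\tilde a$ turns \eqref{E:coords} into
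\[
\tilde a'=\big(h^{-1}\kappa J+\Ocal(|g'|+|\theta g|)\big)\tilde a.
\]
Since $\|\Lambda\|=1$, Duhamel's formula and Gronwall's inequality give the result.
\end{proof}

Now translate a turning point of order $n$ to the origin, take $\Phi(0)=0$, and let $[-\delta,\delta]\subset I$ contain no other turning point. Put
\[
\nu=\frac1{n+2},\qquad\ell=h^{2\nu},\qquad\gamma^2=\frac{2\eta|q^{(n)}(0)|}{n!},\quad\gamma>0.
\]
As $x\to0\pm$ we have $\kappa(x)/|x|^{n/2}\to\gamma e^{i\alpha_\pm}$ for some $\alpha_\pm\in[-\frac\pi2,\frac\pi2]$. These are the angles of Theorem \ref{T:asymp} when that theorem applies, because $w(0)=2\eta$ and $\imag(wq)$ has the sign of $\imag q$. Let $\iota_\pm=1$ if $\alpha_\pm\ge0$, and $\iota_\pm=-1$ otherwise. Define $\tau$ and $r_\pm$ by
\begin{equation}\label{E:tau}
\tau=\frac{\cos\nu(\alpha_+-\alpha_-)}{\sin\pi\nu},\qquad
\tau r_\pm=i\iota_\pm\frac{\cos\nu(\alpha_\pm-\iota_\pm\pi-\alpha_\mp)}{\sin\pi\nu}.
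\end{equation}
Since $\nu|\alpha_+-\alpha_-|\le\pi/3$, we have $\tau>0$.

\begin{lemma}\label{L:turn}
There is a constant matrix $\mathsf C=\left(\begin{smallmatrix}\tau&-\tau r_-\\ \tau r_+&*\end{smallmatrix}\right)$ such that
\[
M(x,s)=\Lambda(x,0)\,\mathsf C\,\Lambda(0,s)+o(1)
\]
as $h\to0$, $x/\ell\to+\infty$ and $s/\ell\to-\infty$, with $x,s\in[-\delta,\delta]$.
\end{lemma}

\begin{proof}
Put $x=\ell t$ and $y=(\ell^{n/4}Y_1(t),\ell^{-n/4}Y_2(t))^t$. The equation $Ty=0$ becomes
\begin{equation}\label{E:inner}
Y_2'=w(\ell t)Y_1,\qquad Y_1'=\ell^{-n}q(\ell t)Y_2.
\end{equation}
As $h\to0$ the coefficients converge locally uniformly. The limit system is $Y_1=Y_2'/(2\eta)$ together with
\begin{equation}\label{E:model}
Y_2''=\kappa_0^2Y_2,\qquad\kappa_0(t)=\gamma e^{i\alpha_\pm}|t|^{n/2}\quad(\pm t>0).
\end{equation}
Also $\Phi(\ell t)/h\to\Phi_0(t)=\int_0^t\kappa_0$, and $\ell^{n/4}\rho(\ell t)\to(2\eta/\kappa_0)^{1/2}$ for $t\ne0$. Let $M_0$ and $\Lambda_0$ be the analogues of $M$ and $\Lambda$ for the limit system.

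For $t>0$ and $|\alpha|\le\pi$, the function
\[
B_\alpha(t)=(4\nu t/\pi)^{1/2}K_\nu\big(2\nu\gamma e^{i\alpha}t^{1/(2\nu)}\big)
\]
solves $B''=\gamma^2e^{2i\alpha}t^nB$. We use two standard facts about the Bessel function $K_\nu$ \cite{O74}. Both $K_\nu(z)$ and $-K_\nu'(z)$ are asymptotic to $(\pi/2z)^{1/2}e^{-z}$ as $z\to\infty$ in $|\arg z|\le\pi$. Moreover, as $z\to0$,
\[
2K_\nu(z)=\Gamma(\nu)(z/2)^{-\nu}+\Gamma(-\nu)(z/2)^\nu+\Ocal(z^{2-\nu}).
\]
The latter, with $\Gamma(\nu)\Gamma(-\nu)=-\pi/(\nu\sin\pi\nu)$, gives $B_\alpha(0)=pe^{-i\nu\alpha}$ and $B_\alpha'(0)=-p'e^{i\nu\alpha}$, where $p,p'>0$ do not depend on $\alpha$ and $pp'=1/\sin\pi\nu$. Writing $[f,g]=f'g-fg'$, we get
\begin{equation}\label{E:wronsk}
[B_{\alpha'}(-t),B_\alpha(t)]\big|_{t=0}=\frac{2\cos\nu(\alpha-\alpha')}{\sin\pi\nu}.
\end{equation}

Let $u_\pm$ and $v_\pm$ be the solutions of \eqref{E:model} on $\Rbb$ given, for $\pm t>0$, by
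\[
u_\pm=B_{\alpha_\pm}(|t|),\qquad v_\pm=-i\iota_\pm B_{\alpha_\pm-\iota_\pm\pi}(|t|).
\]
As $t\to\pm\infty$ we have $u_\pm\sim\kappa_0^{-1/2}e^{\mp\Phi_0}$ and $v_\pm\sim\kappa_0^{-1/2}e^{\pm\Phi_0}$, and these relations may be differentiated. So, after multiplication by $(2\eta)^{1/2}$, the basis $(v_+,u_+)$ at $+\infty$ and the basis $(u_-,v_-)$ at $-\infty$ both have coordinate matrix $(1+o(1))\diag(e^{\Phi_0},e^{-\Phi_0})$. Define $\mathsf C$ by $(u_-,v_-)=(v_+,u_+)\mathsf C$. Then
\[
M_0(R,-R)=\Lambda_0(R,0)\,\mathsf C\,\Lambda_0(0,-R)+o(1),\qquad R\to\infty.
\]
Since $[v_+,u_+]=2$, we have $2\mathsf C_{11}=[u_-,u_+]$, $2\mathsf C_{21}=-[u_-,v_+]$ and $2\mathsf C_{12}=[v_-,u_+]$. Now \eqref{E:wronsk} gives the stated entries.

Finally write $M(x,s)=M(x,R\ell)M(R\ell,-R\ell)M(-R\ell,s)$. For fixed $R$, the middle factor tends to $M_0(R,-R)$, and $\Lambda(R\ell,0)$, $\Lambda(0,-R\ell)$ tend to $\Lambda_0(R,0)$, $\Lambda_0(0,-R)$. By Lemma \ref{L:LG} the outer factors equal the corresponding $\Lambda$ up to $\Ocal(h+R^{-(n+2)/2})$. Let $h\to0$ and then $R\to\infty$.
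\end{proof}

\section{Upper Bounds for the Resolvent}\label{S:upper}

Let $\phi_\pm$ solve $T\phi_\pm=0$ with $\phi_-(-L)=e_+(-L)$ and $\phi_+(L)=e_-(L)$. Put $\mathcal W(h)=M(L,-L)_{11}$. Then
\[
\det(\phi_+,\phi_-)=-2e^{(\Phi(L)-\Phi(-L))/h}\,\mathcal W.
\]
When $\mathcal W\ne0$ define, on $I\times I$,
\[
K(x,s)=\frac{\phi_+(x)\phi_-(s)^t}{h\det(\phi_+,\phi_-)}\quad(x>s),\qquad K(x,s)=K(s,x)^t\quad(x<s).
\]
Let $G$ be the operator on $L^2(I;\Cbb^2)$ with kernel $K(x,s)J$. This kernel jumps by $-h^{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ across $x=s$, so $TGf=f$ on $I$. Also $GTv=v$ for $v\in C_0^\infty(-L,L)$. Indeed, the difference solves the homogeneous equation and is a multiple of both $\phi_+$ and $\phi_-$.

Introduce the weight
\[
\mu(x)=1+\sum_j(|x-x_j|+\ell_j)^{-n_j/4}.
\]
Fix $R$ large. Outside the zones $|x-x_j|\le R\ell_j$ we have $|e_\pm|\le C\mu$, and Lemma \ref{L:LG} applies. Inside them we use \eqref{E:inner}, whose coefficients are bounded. This gives
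\[
|\phi_\pm(x)|\le C\mu(x)\,e^{|\real\Phi(x)-\real\Phi(\pm L)|/h},\qquad x\in I,
\]
and therefore
\begin{equation}\label{E:kernel}
|K(x,s)|\le\frac{C}{h|\mathcal W|}\,\mu(x)\mu(s)\,e^{-|\real\Phi(x)-\real\Phi(s)|/h}.
\end{equation}
Since $\int_I\mu^2=\Ocal(h^{-1+\varepsilon_1})$ for some $\varepsilon_1>0$, the Hilbert-Schmidt norm yields
\begin{equation}\label{E:HS}
\|G\|\le C|\mathcal W|^{-1}h^{-2+\varepsilon_1}.
\end{equation}

\begin{lemma}\label{L:local}
Fix $c>0$. If $h$ is sufficiently small and $|\mathcal W(h)|\ge c$, then $T$ is invertible and $\|T^{-1}\|=(1+\Ocal(h))\|G\|+\Ocal(1)$.
\end{lemma}

\begin{proof}
We have $\real\langle Tv,v\rangle\ge\frac\eta2\|v\|^2$ for $v$ supported in $|x|\ge L-2$. So $\frac\eta2\|\psi v\|\le\|\psi Tv\|+h\|\psi'v\|$ for any smooth cutoff $\psi$ supported there and any $v\in C_0^\infty$. Iterating with nested cutoffs gives
\[
\|v\|_{L^2(|x|\ge L-1)}\le C\|Tv\|+Ch^4\|v\|.
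\]
Let $\chi\in C_0^\infty(-L,L)$, $0\le\chi\le1$, equal $1$ for $|x|\le L-1$. From $\chi v=GT\chi v$ we obtain
\[
\|v\|\le\|G\|\,\|Tv\|+(1+Ch\|G\|)\,\|v\|_{L^2(|x|\ge L-1)}.
\]
By \eqref{E:HS} the term in $\|v\|$ can be absorbed, and $\|T^{-1}\|\le(1+Ch)\|G\|+C$.

Conversely, for $L-1\le|x|\le L$, \eqref{E:kernel} gives $|K(x,s)|\le Ch^{-1}e^{-|x-s|/(Ch)}$. By Schur's test the norm of $Gf$ on that set is at most $C\|f\|$. Hence $\|T\chi Gf\|\le(1+Ch)\|f\|$ and $\|Gf\|\le\|\chi Gf\|+C\|f\|$, which proves the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criterion}(b)]
By Lemmas \ref{L:LG} and \ref{L:turn},
\begin{equation}\label{E:product}
M(L,-L)=\Lambda(L,x_l)\,\mathsf C_l\,\Lambda(x_l,x_{l-1})\cdots\mathsf C_1\,\Lambda(x_1,-L)+o(1),
\end{equation}
or $\mathcal W=1+\Ocal(h)$ if there is no turning point. If $\real\kappa\not\equiv0$ on $(x_j,x_{j+1})$, then $\Lambda(x_{j+1},x_j)\to\diag(1,0)$. Otherwise this interval is a well on which $b\equiv0$. In that case our choice of $\kappa$ gives $\Lambda(x_{j+1},x_j)=\diag(1,e^{-2i\omega_j/h})$, with $\omega_j=\int_{x_j}^{x_{j+1}}(A^2-\eta^2)^{1/2}>0$. Multiplying out,
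\[
\mathcal W(h)=\Delta(1/h)+o(1),\qquad\Delta(\zeta)=\tau_1\cdots\tau_l+\sum_{\omega>0}c_\omega e^{-2i\omega\zeta},
\]
where the sum is finite. The constant term is not zero.

By \eqref{E:HS} and Lemma \ref{L:local}, for each $\varepsilon>0$ we have $\|T^{-1}\|\le h^{-2}$ whenever $|\Delta(1/h)|\ge\varepsilon$ and $h<h(\varepsilon)$. If $b$ vanishes identically in no well, $\Delta$ is constant and we are done. In general it suffices to show that
\[
\sup_{\zeta_0}\big|\{\zeta\in[0,1];\ |\Delta(\zeta_0+\zeta)|<\varepsilon\}\big|\to0\qquad\text{as }\varepsilon\to0.
\]
If this failed, a sequence of translates of $\Delta$ would converge uniformly on $[0,1]$ to an exponential sum vanishing on a set of positive measure. That sum is analytic and has the same non-zero constant term, which is impossible.
\end{proof}

\noindent\textbf{Example.} Some values of $h$ must be excluded in (b). Let $S\equiv0$, the case studied numerically in \cite{KLL}, and let $\lambda=i\eta$ with $0<\eta<\max A$. Eliminating the first component of $T$ leaves the selfadjoint operator $-h^2\partial_x(\eta+A)^{-1}\partial_x+\eta-A$, with essential spectrum $[\eta,\infty)$. Its eigenvalues are continuous in $h$, and the number of negative ones tends to infinity as $h\to0$. So $\lambda$ is an eigenvalue of $P$ for a sequence $h\to0$.

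\section{The Exact Asymptotics}\label{S:exact}

We now prove Theorem \ref{T:asymp}. Its hypotheses imply those of Section \ref{S:connection}. Moreover $Z$ is finite, $\real\Phi$ is strictly increasing, and $\mathcal W\to\tau_1\cdots\tau_l\ne0$.

For $x_0\in Z$ let $K_{x_0}$ be the operator with kernel $K$ on $[x_0-\delta,x_0+\delta]$, where $\delta>0$ is small and fixed. Outside the corresponding squares, \eqref{E:kernel} gives $|K|\le Ch^{-1}e^{-|x-s|/(Ch)}$. So Schur's test and Lemma \ref{L:local} yield
\[
\|T^{-1}\|=(1+\Ocal(h))\max_{x_0\in Z}\|K_{x_0}\|+\Ocal(1).
\]
It remains to show that $\|K_{x_0}\|\sim R_{x_0}$. We take $x_0=0$ and $\Phi(0)=0$. By \eqref{E:reim}, with $n=0$ if the origin is not a turning point,
\begin{equation}\label{E:damp}
\real\kappa=\frac{\eta|b|}{|\imag\kappa|}\ge c|x|^{k-n/2},\qquad0<|x|\le\delta.
\end{equation}

As in \eqref{E:product}, $M(-\delta,-L)$ and $M(L,\delta)$ tend to non-zero multiples of $\diag(1,0)$. Multiplying $\phi_\pm$ by constants does not change $K$, so we may assume that $\phi_\pm(\pm\delta)=e^{\mp\Phi(\pm\delta)/h}(e_\mp(\pm\delta)+o(1))$. Lemmas \ref{L:LG} and \ref{L:turn} then give $\det(\phi_+,\phi_-)\to-2\tau$ and, as $h\to0$ and $|x|/\ell\to\infty$,
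\begin{equation}\label{E:phis}
e^{\pm\Phi/h}\phi_\pm=o(\mu)+\begin{cases}e_\mp,&\pm x>0,\\
\tau\big(e_\mp+r_\mp e^{\pm2\Phi/h}e_\pm\big),&\pm x<0.\end{cases}
\end{equation}
If the origin is not a turning point, this holds for all $|x|\le\delta$ with $\tau=1$ and $r_\pm=0$.

In each case we change variables, $x=x(t)$ and $s=x(t')$. This replaces $K$ by the unitarily equivalent kernel $\tilde K(t,t')=|\dot x(t)\dot x(t')|^{1/2}K(x,s)$, which we extend by zero. The next lemma removes the oscillating factors.

\begin{lemma}\label{L:osc}
Let $V$ be compact. Let $U_h,\tilde U_h$ be uniformly bounded operators such that $U_h^*U_h\to1$ and $\tilde U_h^*\tilde U_h\to1$ weakly. Then $\|U_hV\tilde U_h^*\|\to\|V\|$.
\end{lemma}

\begin{proof}
By compactness, $V^*U_h^*U_hV\to V^*V$ and $V\tilde U_h^*\tilde U_hV^*\to VV^*$ in norm. Hence $\|U_hV\tilde U_h^*\|^2=\|V\tilde U_h^*\|^2+o(1)=\|V\|^2+o(1)$.
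\end{proof}

In our applications the weak convergence reduces to $e^{2i\vartheta}\rightharpoonup0$ for a real phase $\vartheta(t)$ depending on $h$. This follows by one integration by parts if $|\vartheta'|\to\infty$ and $\vartheta''/\vartheta'^2\to0$ locally uniformly in $t\ne0$. We also note that, for $\varkappa>0$, the operator $(\partial_t+\varkappa t^j)^{-1}$ has norm $\mathcal V_j\varkappa^{-1/(j+1)}$, by scaling.

\subsection*{Case (i)}
Put $x=\epsilon t$, $\epsilon=h^{1/(k+1)}$. By \eqref{E:kernel} and \eqref{E:damp}, $(h/\epsilon)\tilde K$ is dominated by $C\exp(-c|t^{k+1}-t'^{k+1}|)\in L^2(\Rbb^2)$. Also $\real\Phi/h\to\varkappa t^{k+1}/(k+1)$ with $\varkappa=\eta\beta/\xi_0$. Since $|\rho(0)|^4=(A(0)+\eta)/(A(0)-\eta)$, we have $|e_\pm(0)|^2=2A(0)/\xi_0$.

Let $\hat e_\pm=e_\pm(0)/|e_\pm(0)|$, $\vartheta=\imag\Phi/h$ and $V=(\partial_t+\varkappa t^k)^{-1}$. On $|t|\le\delta/\epsilon$ define
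\[
U_hf=e^{-i\vartheta}\hat e_-f_1+e^{i\vartheta}\hat e_+f_2,\qquad
\tilde U_hf=e^{-i\vartheta}\,\overline{\hat e_+}f_1+e^{i\vartheta}\,\overline{\hat e_-}f_2.
\]
By \eqref{E:phis} and dominated convergence,
\[
-\frac h\epsilon\tilde K=\frac{A(0)}{\xi_0}\,U_h(V\oplus V^*)\tilde U_h^*+o(1)
\]
in Hilbert-Schmidt norm. Here $|\vartheta'|\asymp\epsilon/h$ and $\vartheta''=\Ocal(\epsilon^2/h)$. Lemma \ref{L:osc} gives $\|K_0\|\sim(\epsilon/h)A(0)\xi_0^{-1}\mathcal V_k\varkappa^{-1/(k+1)}$, which is (i).

\subsection*{Unfolding at a turning point}
For (ii) and (iii) let $\mathbf e=(0,1)^t$ and $\Psi=\sgn(x)\Phi$, and put
\[
\mathsf R=\begin{pmatrix}r_+&1/\tau\\1/\tau&r_-\end{pmatrix},
\]
with rows and columns indexed by $+,-$. As $x\to0$, $e_\pm=\rho\,\mathbf e+o(\mu)$. So if $|x|>|s|$, $x\to0$ and $|s|/\ell\to\infty$, then \eqref{E:phis} gives
\begin{multline}\label{E:unfold}
-2hK(x,s)=\rho(x)\rho(s)\Big[\mathbf 1_{xs>0}\,e^{-(\Psi(x)-\Psi(s))/h}\\
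+\mathsf R_{\sgn x,\sgn s}\,e^{-(\Psi(x)+\Psi(s))/h}\Big]\mathbf e\mathbf e^t+o(\mu(x)\mu(s)).
\end{multline}
For $|x|<|s|$ we use the symmetry of $K$.

Let $H$ be an odd nondecreasing function. Let $V_{H,\mathsf R}$ act on $\Cbb^2$-valued functions $f=(f_+,f_-)$ by the kernel $\mathbf 1_{u>u'}e^{-H(u)+H(u')}$, multiplied by $\mathsf R$ when $u>0>u'$ and by the identity otherwise. With $\vartheta=\imag\Psi/h$, put
\[
(U_hf)(t)=\frac\rho{|\rho|}\Big(e^{-i\vartheta}f_\pm(|t|)+e^{i\vartheta}f_\pm(-|t|)\Big)\mathbf e,\qquad\pm t>0,
\]
and define $\tilde U_h$ in the same way with $\bar\rho$ in place of $\rho$. Expanding the product shows that, for $|t|>|t'|$, the kernel of $U_hV_{H,\mathsf R}\tilde U_h^*$ is the main term of \eqref{E:unfold} divided by $|\rho(x)\rho(s)|$, with $\real\Psi/h$ replaced by $H(|t|)$ and $H(|t'|)$. This kernel is symmetric too.

\subsection*{Case (ii)}
Reflecting $x$ and conjugating by $J$ if necessary, we assume $A'(0)>0$. Then $n=1$, $|\alpha_+|=\pi/2$ and $\alpha_-=0$, so $|r_+|=1$ by \eqref{E:tau}. Put
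\[
x=a_0\epsilon^2t|t|,\qquad a_0=\frac{A'(0)}{2\eta},\qquad\epsilon=h^{1/(2k+1)}.
\]
For fixed $t\ne0$ we have $|x|/\ell\to\infty$, because $k\ge2$. Since $|\rho|^2\sim2\eta/(\gamma|x|^{1/2})$, we have $\frac12|\rho|^2\dot x\sim\epsilon$, and $\mu^2\dot x\le C\epsilon$ uniformly. By \eqref{E:kernel} and \eqref{E:damp}, $(h/\epsilon)\tilde K$ is dominated by $C\exp(-c|t^{2k+1}-t'^{2k+1}|)$.

For $x<0$ we have $\real\kappa\ge c|x|^{1/2}$, so this kernel tends to zero when $t\ne t'$ and $\min(t,t')<0$. For $t>0$, \eqref{E:damp} gives
\[
\real\Psi/h\to H(t)=\frac{\beta a_0^kt^{2k+1}}{2k+1}.
\]
So only the component $f_+$ is needed, and $-(h/\epsilon)\tilde K=U_hV_{H,r_+}\tilde U_h^*+o(1)$ in Hilbert-Schmidt norm. Both $|\vartheta'|$ and the bound for $\vartheta''$ are of order $\epsilon^3/h\to\infty$, so Lemma \ref{L:osc} applies. Since $|r_+|=1$, the operator $V_{H,r_+}$ is unitarily equivalent to $(\partial_u+\beta a_0^ku^{2k})^{-1}$. This gives (ii).

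\subsection*{Case (iii)}
Here $n=2$, $\ell=h^{1/2}$ and $\gamma^2=\eta A''(0)$. By \eqref{E:kernel}, the part of $K$ where $\min(|x|,|s|)<h^{1/2}$ has Hilbert-Schmidt norm $\Ocal(h^{-1}\log(1/h)^{1/2})$, and we discard it. Elsewhere put $x=\sgn(t)\,h^{1/2-|t|}$, so that $0<|t|<\frac12$. Then
\[
\tfrac12|\rho|^2\dot x\sim\epsilon:=(\eta/\gamma)\log(1/h),
\]
and $(h/\epsilon)\tilde K$ is uniformly bounded.

We have $\real\Psi\sim c|x|^k$ with $c>0$. Thus $\real\Psi/h$ tends to $0$ if $|t|<t_*:=\frac12-\frac1k$, and to $\infty$ if $|t|>t_*$. In the second case it also dominates its value at any $t'$ with $|t'|<|t|$. By \eqref{E:unfold} and bounded convergence,
\[
-(h/\epsilon)\tilde K=U_hV_{0,\mathsf R}\tilde U_h^*+o(1),
\]
where $V_{0,\mathsf R}$ now acts on $L^2((-t_*,t_*);\Cbb^2)$. Lemma \ref{L:osc} applies, since $|\vartheta'|\asymp h^{-2|t|}\log(1/h)$ and $\vartheta''/\vartheta'^2=\Ocal(h^{2|t|})$.

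Constant unitary matrices on the two halves of the interval reduce $\mathsf R$ to its singular values. For a scalar $\sigma>0$, the equation $V_{0,\sigma}V_{0,\sigma}^*g=\omega^{-2}g$ is equivalent to $-g''=\omega^2g$ off the origin, with
\[
g(-t_*)=g'(t_*)=0,\qquad g(0+)=\sigma g(0-),\qquad g'(0-)=\sigma g'(0+).
\]
This has a non-zero solution exactly when $\cos^2\omega t_*=\sigma^2\sin^2\omega t_*$. Therefore
\[
\|V_{0,\mathsf R}\|=\frac{t_*}{\arctan(1/\|\mathsf R\|)}.
\]
By \eqref{E:reim}, $\alpha_\pm=-\frac\pi2\sgn b$ on the corresponding side of the origin. So \eqref{E:tau} gives, up to complex conjugation,
\[
\mathsf R=\frac1{\sqrt2}\begin{pmatrix}i&1\\1&i\end{pmatrix}\quad(k\text{ even}),\qquad
\mathsf R=\begin{pmatrix}i\sqrt2&1\\1&-i\sqrt2\end{pmatrix}\quad(k\text{ odd}).
\]
The first matrix is unitary and the second has norm $\sqrt2+1$. The arctangent is $\pi/4$ and $\pi/8$ respectively, which gives (iii).

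\subsection*{Case (iv)}
With $u_\pm$ as in the proof of Lemma \ref{L:turn}, the Green's function of the model equation \eqref{E:model} is
\begin{equation}\label{E:modelG}
g(t,t')=\frac{u_+(\max(t,t'))\,u_-(\min(t,t'))}{2\tau}.
\end{equation}
We define $\mathcal N_n(\alpha_+,\alpha_-)$ as the norm on $L^2(\Rbb)$ of the operator with this kernel when $\gamma=1$. For general $\gamma$ the norm is $\gamma^{-4/(n+2)}\mathcal N_n$.

Put $x=\ell t$. The rescaled solutions of \eqref{E:inner} corresponding to $\phi_\pm$ are locally bounded. By Lemma \ref{L:LG}, any subsequential limit has coordinates $e^{\Phi_0}((1,0)^t+o(1))$ at $-\infty$ in the case of $\phi_-$, and $e^{-\Phi_0}((0,1)^t+o(1))$ at $+\infty$ in the case of $\phi_+$. This determines the limits, and $\ell^{n/4}\phi_\pm(\ell t)\to(2\eta)^{1/2}u_\pm(t)\,\mathbf e$. As $h=\ell^{1+n/2}$, it follows that
\[
\ell^n\tilde K(t,t')\to-2\eta\,g(t,t')\,\mathbf e\mathbf e^t.
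\]

By \eqref{E:kernel} the left side is dominated by $C(1+|t|)^{-n/4}(1+|t'|)^{-n/4}$, which is square integrable for $n\ge3$. Suppose $n\le2$. Since cases (ii) and (iii) are excluded, either $k=n$, or $n=2$ and $A''(0)<0$. In both cases $|\alpha_\pm|<\pi/2$, so $\real\kappa\ge c|x|^{n/2}$. We then gain the factor $\exp(-c|\int_{t'}^t|u|^{n/2}du|)$. The integral in $t'$ of the squared majorant is $\Ocal((1+|t|)^{-3n/2})$, so the majorant is again square integrable.

Thus the convergence holds in Hilbert-Schmidt norm, $0<\mathcal N_n<\infty$, and $\|K_0\|\sim2\eta\,\gamma^{-4/(n+2)}\mathcal N_n\ell^{-n}$. This is (iv), and the proof of Theorem \ref{T:asymp} is complete.

\medskip
\noindent\textbf{Example.} Take $A=S=\sech2x$, the lemniscate example of \cite{V}. Then $Z\ne\emptyset$ exactly when
\[
|\real\lambda|\le\tfrac12,\qquad2\eta^2\le1+\sqrt{1-4(\real\lambda)^2}.
\]
Non-real $\lambda$ has quasimodes if and only if both inequalities are strict. On the upper and lower arcs we are in case (iv) with $n=1$, and the resolvent has exact order $h^{-2/3}$. When $\real\lambda=\pm\frac12$, the function $b$ has a single zero, with $k=2$, $\beta=2$, $A=2^{-1/2}$ and $|A'|=1$. So on the vertical sides, $0<\eta<2^{-1/2}$,
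\[
\|(P-\lambda)^{-1}\|\sim2^{-1/2}\,\mathcal V_2\,(\eta-2\eta^3)^{-1/3}h^{-2/3},
\]
while at the four corners $\|(P-\lambda)^{-1}\|\sim\mathcal V_4\,h^{-4/5}$.

\section{A Flat Turning Point}\label{S:flat}

To prove Theorem \ref{T:flat} we let $q$ oscillate rapidly along a curve that avoids $(-\infty,0]$, while its average crosses the negative axis. We then place small copies of this configuration on intervals accumulating at the origin. This way of assembling a smooth counterexample is borrowed from Colombini and Spagnolo \cite{CS}.

For $\lambda=i$ we have $A=1-\real q$, $S'=-2\imag q$ and $w=2-\bar q$. So it is enough to choose $q$. Let
\[
F(t,\vartheta)=1-(t+2\cos\vartheta)^2+i(t+2\cos\vartheta).
\]
The only real value of $F$ is $1$, but its mean over $\vartheta$ is $\langle F\rangle=-1-t^2+it$.

\begin{lemma}\label{L:homog}
For $0<\epsilon\le1$, $\frac12\le\varsigma\le1$ and $0<d\le\frac12$, let
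\[
\mathcal T=\begin{pmatrix}2-d^2\bar F&-\varsigma\epsilon d\,\partial_t\\-\varsigma\epsilon d\,\partial_t&d^2F\end{pmatrix},\qquad F=F(t,t/\epsilon^2).
\]
Then
\[
m(\epsilon):=\sup_{\varsigma,d}\ \inf_{0\ne y\in C_0^\infty(-1,1)}\frac{\|\mathcal Ty\|}{\|y\|}=\Ocal(\epsilon^\infty).
\]
\end{lemma}

\begin{proof}
Let $W=2-d^2\bar F$. The product $\langle W\rangle\langle F\rangle=2\langle F\rangle-d^2|\langle F\rangle|^2$ has real part at most $-2$ and imaginary part $2t$. Let $\kappa(t)$ be its square root with $\imag\kappa<0$. Then $\real\kappa=-t/|\imag\kappa|$.

We look for $z=\sum_{j\le N}\epsilon^jz_j(t,t/\epsilon^2)$, with $z_j$ periodic in the second variable, such that
\begin{equation}\label{E:riccati}
\varsigma\epsilon\frac{dz}{dt}+Wz^2-F=\Ocal(\epsilon^N),\qquad|t|\le1.
\end{equation}
Take $z_{-1}=0$ and $z_0=\kappa/\langle W\rangle$. It suffices to solve
\[
\varsigma\,\partial_\vartheta z_{j+1}=\delta_{j0}F-\varsigma\,\partial_tz_{j-1}-W\sum_{i=0}^jz_iz_{j-i},\qquad j\ge0.
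\]
The $j$th equation has a periodic solution if its right side has mean zero. For $j=0$ this holds by the choice of $z_0$. For $j\ge1$, the previous equation determines $z_j$ up to a function $c(t)$. Adding $c$ changes the mean by $-2\kappa c$, and $\kappa\ne0$, so the mean can be made to vanish. The $z_j$ are smooth in $(t,\vartheta,\varsigma,d)$, up to $d=0$. Hence \eqref{E:riccati} holds uniformly.

Let $Y=\exp\big((\varsigma\epsilon)^{-1}\int_0^tWz\big)$. Averaging over the fast variable gives $\int_0^tWz=\int_0^t\kappa+\Ocal(\epsilon)$. Therefore
\[
C^{-1}e^{-Ct^2/\epsilon}\le|Y|\le Ce^{-t^2/(C\epsilon)}.
\]
The first component of $\mathcal T(dzY,Y)^t$ is zero, and the second is $\Ocal(\epsilon^N)Y$ by \eqref{E:riccati}. Multiplying by a cutoff equal to $1$ on $[-\frac12,\frac12]$ adds only an exponentially small error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flat}]
For fixed $N$, Lemma \ref{L:homog} gives $m(2^{-j/N})<2^{-jN}$ for all large $j$. So we can choose integers $N_j\to\infty$ increasing so slowly that $\epsilon_j=2^{-j/N_j}$ satisfies $m(\epsilon_j)<2^{-jN_j}$ for all large $j$. Put
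\[
L_j=\frac1{10j^2},\qquad d_j=\frac{2^{-j}}{\epsilon_jL_j},\qquad t_j=\frac{x-1/j}{L_j}.
\]
Then $1/\epsilon_j=2^{o(j)}$ and $d_j=2^{-j+o(j)}$. Let $\chi\in C_0^\infty(-2,2)$, $0\le\chi\le1$, equal $1$ on $[-1,1]$. Let $q_0(x)=1-\exp(-x^2e^{-1/x^2})$, which is flat at $0$ and lies in $(0,1)$ elsewhere. With $j_0$ so large that $d_j\le\frac12$ for $j\ge j_0$, define
\[
q=q_0+\sum_{j\ge j_0}\chi(t_j)\big(d_j^2F(t_j,t_j/\epsilon_j^2)-q_0\big).
\]

The terms of the sum have disjoint supports. The $p$th derivative of $d_j^2\chi(t_j)F(t_j,t_j/\epsilon_j^2)$ is $\Ocal(d_j^2(L_j\epsilon_j^2)^{-p})=2^{-2j+o(j)}$. Every derivative of $\chi(t_j)q_0$ is $\Ocal(j^{-\infty})$. Hence $q$ is smooth and flat at $0$. Since $\real q<1$, and $q=q_0$ outside a compact set, $A$ is a positive Schwartz function and $S'\in C_0^\infty$.

For $x\ne0$, the number $q(x)$ is a convex combination of a positive number and a positive multiple of a value of $F$. So it is either non-real or positive. This means that $Z=\{0\}$, and $A(0)=1$.

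Finally let $2^{-j-1}\le h\le2^{-j}$, with $j$ large, and put $\varsigma=2^jh$. On $|t_j|\le1$ we have $h\partial_x=\varsigma\epsilon_jd_j\partial_{t_j}$, so there $T$ is the operator $\mathcal T$ of Lemma \ref{L:homog}. We obtain $0\ne y\in C_0^\infty$ with
\[
\|Ty\|\le2^{-jN_j}\|y\|\le(2h)^{N_j}\|y\|.
\]
Since $N_j\to\infty$, these are quasimodes at $\lambda=i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} V. Arnaiz, J.-F. Bony and L. Michel, \emph{Semiclassical Schr\"odinger operators with purely imaginary potential}, arXiv:2607.07301.

\bibitem{ANS} A. Arnal, T. Nguyen Duc and P. Siegl, \emph{Resolvent estimates for one-dimensional Dirac operators with imaginary potentials}, arXiv:2606.16049.

\bibitem{AS} A. Arnal and P. Siegl, \emph{Resolvent estimates for one-dimensional Schr\"odinger operators with complex potentials}, J. Funct. Anal. 284 (2023).

\bibitem{BBR} J.-F. Bony, N. Burq and T. Ramond, \emph{Minoration de la r\'esolvante dans le cas captif}, C. R. Math. Acad. Sci. Paris 348 (2010).

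\bibitem{BM} W. Bordeaux Montrieux, \emph{Estimation de r\'esolvante et construction de quasimode pr\`es du bord du pseudospectre}, arXiv:1301.3102.

\bibitem{CW} H. Christianson and J. Wunsch, \emph{Local smoothing for the Schr\"odinger equation with a prescribed loss}, Amer. J. Math. 135 (2013).

\bibitem{CS} F. Colombini and S. Spagnolo, \emph{An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$}, Acta Math. 148 (1982).

\bibitem{Da} E. B. Davies, \emph{Semi-classical states for non-self-adjoint Schr\"odinger operators}, Comm. Math. Phys. 200 (1999).

\bibitem{De} N. Dencker, \emph{The pseudospectrum of systems of semiclassical operators}, Anal. PDE 1 (2008).

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{FHK} S. Fujii\'e, N. Hatzizisis and S. Kamvissis, \emph{Semiclassical WKB problem for the non-self-adjoint Dirac operator}, arXiv:2603.09204.

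\bibitem{HPS} M. Hitrik and K. Pravda-Starov, \emph{Semiclassical hypoelliptic estimates for non-selfadjoint operators with double characteristics}, Comm. Partial Differential Equations 35 (2010).

\bibitem{KLL} Y. Kim, L. Lee and G. D. Lyng, \emph{The WKB approximation of semiclassical eigenvalues of the Zakharov-Shabat problem}, arXiv:1310.4145.

\bibitem{KN} D. Krej\v{c}i\v{r}\'{\i}k and T. Nguyen Duc, \emph{Pseudomodes for non-self-adjoint Dirac operators}, J. Funct. Anal. 282 (2022).

\bibitem{Ma} S. Malkov, \emph{Harmonic approximation and resolvent estimates for semiclassical non-self-adjoint operators}, arXiv:2601.17643.

\bibitem{O74} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{O77} F. W. J. Olver, \emph{Connection formulas for second-order differential equations having an arbitrary number of turning points of arbitrary multiplicities}, SIAM J. Math. Anal. 8 (1977).

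\bibitem{PS} K. Pravda-Starov, \emph{On the pseudospectrum of elliptic quadratic differential operators}, Duke Math. J. 145 (2008).

\bibitem{V} M. VanValkenburgh, \emph{The pseudospectrum of the Zakharov-Shabat system}, arXiv:1310.8365.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Soviet Physics JETP 34 (1972).

\end{thebibliography}

\end{document}
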